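\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Util}{\widetilde{U}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\isequiv}{\mathsf{isEquiv}}
\newcommand{\io}{\ensuremath{(\infty,1)}}
\newcommand{\fib}{\twoheadrightarrow}
\newcommand{\cof}{\rightarrowtail}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Univalent universes closed under higher inductive types}
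\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{homotopy type theory, univalence axiom, higher inductive type, Cisinski model category}

\begin{abstract}
We show that every Grothendieck \io-topos has a model of homotopy type theory whose strict univalent universes are closed under higher inductive types. This answers a question of Lumsdaine and Shulman. The result covers their cell monads, as well as indexed families and inductive-inductive types such as the Cauchy reals. No special presentation of the topos is needed: a right proper Cisinski model category has strict universes for its fibrations if and only if it presents an \io-topos.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Homotopy type theory}~\cite{hottbook} adds two things to Martin-L\"of type theory. \emph{Univalent universes} classify families of types, and \emph{higher inductive types} supply colimits, truncations, localizations and other freely generated objects. Many arguments need the two to interact. To define the spheres by iterated suspension, for instance, one needs the suspension of a type in a universe to lie in the same universe. One would like such arguments to be valid in every Grothendieck \io-topos. Since the syntax is strict, this calls for a model category that presents the topos and in which the rules hold on the nose.

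Voevodsky constructed strict univalent universes in simplicial sets~\cite{kl}. Shulman extended the construction to simplicial presheaves on elegant Reedy categories~\cite{elegant}, and Cisinski to further presheaf models~\cite{cisinski}. Shulman later reached all \io-toposes~\cite{alltoposes}, by presenting them as \emph{type-theoretic model toposes}. These are simplicial model categories whose fibrations admit a suitable algebraic description. Models for elementary \io-toposes have since been constructed in~\cite{cherradi}, and Maruyama~\cite{maruyama} and Petrowitsch~\cite{petrowitsch} have recently proved versions of the internal language conjecture, for type theory with $\Sigma$-types, $\Pi$-types, identity types and univalent universes.

Higher inductive types were modeled by Lumsdaine and Shulman~\cite{ls}. Their construction uses fibrant replacement over the object of parameters, which does not preserve the size of fibers. Hence their types need not lie in the universe containing their parameters, even in simplicial sets. Whether this can be repaired is the first open problem listed in~\cite{ls}, and~\cite{alltoposes} singles it out as the principal remaining question. Closure is known in cubical models, by work of Coquand, Huber and M\"ortberg~\cite{chm} and of Cavallo and Harper~\cite{ch}; see~\cite{crs} for sheaf models built on these.

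This paper proves closure in every Grothendieck \io-topos, and in every right proper Cisinski presentation of it. There are two independent steps. First, Theorem~\ref{thm:universes} says that a right proper Cisinski model category has strict universes exactly when it presents an \io-topos, and that these universes are automatically fibrant and univalent. It needs neither an enrichment nor any description of the fibrations, so it also gives a short proof of the main theorem of~\cite{alltoposes}. Second, Theorem~\ref{thm:hit} constructs higher inductive types, in any right proper Cisinski model category, that are stable under pullback up to isomorphism and have small fibers. It applies to the cell monads of~\cite{ls}, and also to indexed families and inductive-inductive types, which were left open there. Theorem~\ref{thm:main} combines the two.

The second step follows the strategy of~\cite{chm}, where fibrancy is split into a fiberwise operation, which is added freely, and transport, which is derived afterwards. A general model category has no cubical description of its fibrations, so both halves need substitutes. For transport we use the \emph{sharp maps} of Rezk~\cite{rezk}. For the fiberwise operation we use lifting against a single acyclic cofibration that remains acyclic under all pullbacks.

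\begin{rmk}
As in~\cite{ls}, our higher inductive types are specified semantically. The boundary of a constructor must be strictly natural, so it cannot directly mention operations such as concatenation of paths. I do not prove that every signature in the syntax of Kaposi and Kov\'acs~\cite{kk} can be put in this form. A ``model'' means a category with families carrying strictly stable structure. We work in ZFC, with inaccessible cardinals when universes must be closed under $\Pi$-types.
\end{rmk}

We collect preliminaries in \S\ref{sec:cisinski} and construct the universes in \S\ref{sec:universes}. In \S\ref{sec:filling} we characterize the fibrations among the sharp maps, and in \S\ref{sec:hits} we use this to construct higher inductive types. The model of type theory is assembled in \S\ref{sec:model}.

We write $\cof$ for monomorphisms and $\fib$ for fibrations. If $X$ lies over $\Gamma$, then $X_\Delta$ denotes its pullback along a given map $\Delta\to\Gamma$.

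\section{On Cisinski model categories}\label{sec:cisinski}

Throughout, $\E$ is a \emph{right proper Cisinski model category}, that is, a Grothendieck topos with a cofibrantly generated, right proper model structure whose cofibrations are the monomorphisms. For any map $f$, the right adjoint $\Pi_f$ of pullback preserves acyclic fibrations. If $f$ is a fibration, then $\Pi_f$ also preserves fibrations. The \io-category $\E_\infty$ presented by $\E$ is locally presentable and locally cartesian closed, and every such \io-category arises in this way~\cite[\S7]{gk}. By right properness, the slices of $\E$ present those of $\E_\infty$.

A \emph{chain} is a well-ordered diagram of monomorphisms. It is \emph{continuous} if each term with limit index is the union of its predecessors. Pushouts along monomorphisms and unions of chains are homotopy colimits, and like all colimits in a topos they are stable under pullback. They also satisfy \emph{strict descent}: given a diagram of maps $X_i\to\Gamma_i$ and pullback squares, where the $\Gamma_i$ form a chain or a span with one monic leg, each $X_i$ is the pullback of $\colim X_i\to\colim\Gamma_i$ to $\Gamma_i$. These are the adhesivity and exhaustivity of a topos; see~\cite[\S3]{elegant}.

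Following~\cite{rezk}, a map $X\to\Gamma$ is \textbf{sharp} if $X_{\Delta'}\to X_\Delta$ is a weak equivalence for every weak equivalence $\Delta'\to\Delta$ over $\Gamma$. We then say that $X$ is sharp over $\Gamma$. A map $X\to Y$ over $\Gamma$ is a \textbf{stable equivalence} over $\Gamma$ if $X_\Delta\to Y_\Delta$ is a weak equivalence for every $\Delta\to\Gamma$. A stable equivalence over $\Gamma$ remains one over $\Gamma'$, for any map $\Gamma\to\Gamma'$.

\begin{lem}\label{lem:sharp}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Fibrations are sharp. Sharp maps are closed under composition and pullback.
\item A weak equivalence between objects sharp over $\Gamma$ is a stable equivalence. If $X\to Y$ is a stable equivalence and $X$ is sharp, so is $Y$.
\item The objects sharp over $\Gamma$ include $\emptyset$, and are closed under pushouts along monomorphisms and unions of chains.
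\item Stable equivalences satisfy 2-out-of-3, and the monic ones are closed under pushout. A termwise stable equivalence between chains induces a stable equivalence of their unions.
\end{enumerate}
\end{lem}
\begin{proof}
Part~(i) follows from right properness and the definition. For the first claim of~(ii), factor $\Delta\to\Gamma$ as a weak equivalence $\Delta\to\Delta'$ followed by a fibration. Then $X_{\Delta'}\to Y_{\Delta'}$ is a weak equivalence by right properness, and $X_\Delta\to X_{\Delta'}$ and $Y_\Delta\to Y_{\Delta'}$ are weak equivalences by sharpness. This claim and the second now follow from 2-out-of-3. Parts~(iii) and~(iv) hold because the colimits in question are homotopy colimits and are preserved by pullback.
\end{proof}

\begin{lem}\label{lem:extend}
Let $\Gamma_0\cof\Gamma$, and let $C\cof D$ be an acyclic cofibration over $\Gamma$ whose restriction $C_0\cof D_0$ to $\Gamma_0$ is also acyclic. Given a commutative square from $C\cof D$ to a fibration, every diagonal filler for its restriction to $C_0\cof D_0$ extends to a filler for the whole square.
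\end{lem}
\begin{proof}
Since $C\cap D_0=C_0$, the map $C\cof C\cup D_0$ is a pushout of $C_0\cof D_0$. By 2-out-of-3, $C\cup D_0\cof D$ is an acyclic cofibration.
\end{proof}

Fix an \emph{interval}: a monomorphism $1+1\cof\II$ such that $\II\to1$ is a stable equivalence over $1$. The subobject classifier is always an interval, since it is injective. If $\E$ is simplicial and pullback preserves tensors, we may use $\Delta^1\otimes1$ instead. By 2-out-of-3, the pushout product of a monomorphism with an endpoint $1\cof\II$ is acyclic, and so is the pushout product of an acyclic cofibration with $1+1\cof\II$. Hence for $X\fib\Gamma$, the exponential $P_\Gamma X$ of $X$ by $\II\times\Gamma$ in $\E/\Gamma$ gives a path object
\[ X\cof P_\Gamma X\fib X\times_\Gamma X. \]
It commutes with pullback, so the first map is a stable equivalence over $\Gamma$.

To measure size, write $\E$ as sheaves on a small site $\cC$, and let $|X|=\sum_c|X(c)|$. Choose generating sets of cofibrations and of acyclic cofibrations. Fix an infinite cardinal $\lambda$ bounding the size of $\cC$, of $\II$, of these two sets, and of the domains and codomains of their members. We will enlarge $\lambda$ later, by amounts depending only on $\E$ and on the categories of sorts in use.

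Call a regular cardinal $\kappa>\lambda$ \textbf{admissible} if $\mu^\lambda<\kappa$ for all $\mu<\kappa$. Examples are the inaccessibles above $\lambda$, and $(2^\mu)^+$ for any $\mu\ge\lambda$. An object is \textbf{$\kappa$-small} if $|X|<\kappa$. A map $X\to Y$ is $\kappa$-small if the fibers of each $X(c)\to Y(c)$ have fewer than $\kappa$ elements. Sheafifying a presheaf with $\mu\geq 2$ elements produces at most $\mu^\lambda$ elements, and colimits that are $\lambda^+$-filtered are computed pointwise. Counting elements therefore gives the following, for admissible $\kappa$.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{S1} The $\kappa$-small objects are closed under subobjects, finite limits and colimits of size $<\kappa$. The small object argument factors a map between $\kappa$-small objects through a $\kappa$-small object. Objects of size at most $\lambda$ are $\lambda^+$-presentable.
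\item\label{S2} The $\kappa$-small maps are closed under composition and pullback. A map is $\kappa$-small if its pullbacks along a jointly epic family are. In particular, $X\to\Gamma$ is $\kappa$-small if $X_\Delta$ is $\kappa$-small for all $\kappa$-small $\Delta$.
\item\label{S3} If $\mu>\lambda$ is regular and the fibers of $f$ have size $<\mu$, then $\Pi_f$ preserves $\mu$-filtered colimits. It preserves $\kappa$-small maps if these fibers have size at most $\lambda$, or if $\kappa$ is inaccessible and $f$ is $\kappa$-small.
\end{enumerate}

\section{Constructing univalent universes}\label{sec:universes}

Given $p\colon\Util\to U$, a \emph{classifying square} for a map is a pullback square from that map to $p$. We call $p$ a \textbf{$\kappa$-universe} if it is a $\kappa$-small fibration with the following property.
\begin{enumerate}[label=(R),leftmargin=*]
\item\label{R} For any $A\cof B$ and any $\kappa$-small fibration $X\fib B$, every classifying square for $X_A\fib A$ extends to one for $X\fib B$.
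\end{enumerate}
This is condition~(2$'$) of~\cite{elegant}, called \emph{realignment} in~\cite{gss}. The case $A=\emptyset$ says that every $\kappa$-small fibration is a strict pullback of $p$.

In~\cite[\S3]{elegant}, such a $p$ is built by a small object argument, assuming that the generating acyclic cofibrations have representable codomains. That assumption serves only to keep $p$ a fibration as cells are attached. So we isolate what is really needed.
\begin{enumerate}[label=(G),leftmargin=*]
\item\label{G} Let $\Gamma$ be the pushout of a span $\Gamma_1\leftarrow\Gamma_0\to\Gamma_2$ with $\Gamma_0\to\Gamma_1$ monic, or the union of a continuous chain $(\Gamma_i)$. Then a map $X\to\Gamma$ is a fibration provided that each $X_{\Gamma_i}\to\Gamma_i$ is.
\end{enumerate}

\begin{thm}\label{thm:universes}
For a right proper Cisinski model category $\E$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
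\item $\E_\infty$ is an \io-topos.
\item $\E$ satisfies~\ref{G}.
\item $\E$ has a $\kappa$-universe for every admissible $\kappa$.
\end{enumerate}
Moreover, every $\kappa$-universe, for admissible $\kappa$, is univalent and has a fibrant base.
\end{thm}

We use the descent criterion of~\cite[6.1.3.9]{htt}. A locally presentable \io-category $\mathcal X$ is an \io-topos if and only if $\Gamma\mapsto\mathcal X/\Gamma$ takes colimits to limits. In that case, a cartesian transformation between two diagrams induces a cartesian transformation between their colimit cones.

\begin{lem}\label{lem:glue}
If $\E_\infty$ is an \io-topos, then~\ref{G} holds.
\end{lem}
\begin{proof}
Factor $X\to\Gamma$ as an acyclic cofibration $X\cof X'$ followed by a fibration. Write $X_i$ and $X'_i$ for the pullbacks to $\Gamma_i$. We will construct a retraction $X'\to X$ over $\Gamma$.

The maps $X_i\fib\Gamma_i$ are fibrations, so the pullback squares between them are homotopy pullbacks. The objects $X$ and $\Gamma$ are the homotopy colimits of the $X_i$ and the $\Gamma_i$. By descent, $X_i$ is the homotopy pullback of $X\to\Gamma$ to $\Gamma_i$. Thus each $X_i\cof X'_i$ is an acyclic cofibration.

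In the case of a pushout, choose a retraction $r_2\colon X'_2\to X_2$ over $\Gamma_2$, and pull it back to a retraction $r_0$ over $\Gamma_0$. Since $X_1\fib\Gamma_1$ is a fibration, Lemma~\ref{lem:extend} extends $r_0$ to a retraction $r_1$ over $\Gamma_1$. As $X'=X'_1\amalg_{X'_0}X'_2$, the maps $r_1$ and $r_2$ together give a retraction $X'\to X$.

In the case of a chain, choose a retraction over $\Gamma_0$. Extend it by Lemma~\ref{lem:extend} at successor stages, and take unions at limit stages and at the end.
\end{proof}

The next proof is the small object argument of~\cite[\S3]{elegant}, which was adapted to sheaf toposes in~\cite{gss}.

\begin{lem}\label{lem:soa}
Suppose that~\ref{G} holds and $\kappa$ is admissible. Then every $\kappa$-small fibration $\Util_0\fib U_0$ is the pullback of a $\kappa$-universe $\Util\fib U$ along a monomorphism $U_0\cof U$. If $|U_0|\le2^\kappa$, we can arrange that $|U|\le 2^\kappa$.
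\end{lem}
\begin{proof}
A \emph{problem} for a $\kappa$-small fibration $\widetilde V\fib V$ consists of a generating cofibration $A\cof B$, a $\kappa$-small fibration $X\fib B$, and a classifying square for $X_A\fib A$. To \emph{solve} it, we pass to
\[ \widetilde V\amalg_{X_A}X\longrightarrow V\amalg_AB. \]
By strict descent, this map restricts to $\widetilde V$ over $V$ and to $X$ over $B$. So it is a fibration by~\ref{G}, and $\kappa$-small by~\ref{S2}. In the same way, the union of a continuous chain of $\kappa$-small fibrations and pullback squares is a $\kappa$-small fibration, which restricts to each term.

Up to isomorphism the problems form a set. In one \emph{round} we well-order this set and solve its members in turn, taking unions at limits. Let $\Util\fib U$ be the result of $\lambda^+$ rounds, starting from $\Util_0\fib U_0$. If $|V|\le2^\kappa$, there are at most $2^\kappa$ problems, and this gives the bound on $|U|$. By~\ref{S1}, every problem for $\Util\fib U$ appears before some round. So~\ref{R} holds for the generating cofibrations.

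A general monomorphism $A\cof B$ is a retract, under $A$, of a relative cell complex $A\cof B'$. Pull $X$ back to $B'$ and extend the classifying square one cell at a time. The partial squares can be glued because colimits are stable under pullback. The glued squares are pullbacks because this can be tested on a jointly epic family. Finally, restrict along $B\to B'$.
\end{proof}

The following \emph{equivalence extension property} is condition~(4$'$) of~\cite{elegant}. The argument comes from~\cite{kl}; see also~\cite{sattler}. We include it because $\E$ need not be simplicial.

\begin{lem}\label{lem:eep}
Let $i\colon A\cof B$, let $Y_2\fib B$ be a fibration, and put $X_2=i^*Y_2$. Let $X_1\fib A$ be a fibration and $w\colon X_1\to X_2$ a weak equivalence over $A$. Then $w$ is the restriction of a weak equivalence $v\colon Y_1\to Y_2$ over $B$, where $Y_1\fib B$ is a fibration. If $X_1\fib A$ and $Y_2\fib B$ are $\kappa$-small, with $\kappa$ admissible, then so is $Y_1\fib B$.
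\end{lem}
\begin{proof}
Let $v$ be the pullback of $\Pi_iw$ along the unit $Y_2\to\Pi_iX_2$. It restricts to $w$ since $i$ is monic, and smallness follows from~\ref{S3}. The construction respects composition in $w$. So we may assume that $w$ is either an acyclic fibration or an acyclic cofibration. In the first case $v$ is an acyclic fibration.

In the second case, $Y_1$ is the largest subobject of $Y_2$ whose intersection with $X_2$ is $X_1$. By lifting, choose a retraction $r$ of $w$ over $A$. By lifting again, choose a homotopy $h\colon\II\times X_2\to X_2$ over $A$, from the identity to $wr$, that is constant on $X_1$. Now lift the acyclic cofibration
\[ (\{0\}\times Y_2)\cup\bigl(\II\times(X_2\cup Y_1)\bigr)\cof\II\times Y_2 \]
against $Y_2\fib B$. This gives a homotopy over $B$ that starts at the identity, extends $h$, and is constant on $Y_1$. Its other end sends $X_2$ into $X_1$, and so factors through $Y_1$. Thus $Y_1$ is a deformation retract of $Y_2$ over $B$, which gives both claims.
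\end{proof}

Recall from~\cite[\S4]{elegant} the fibration $\Eq(\Util)\fib U\times U$. A lift of $(g_1,g_2)\colon B\to U\times U$ to it consists of a map $v\colon g_1^*\Util\to g_2^*\Util$ over $B$ and a section of a fibration $\isequiv(v)\fib B$. This fibration is stable under pullback. It has a section if and only if $v$ is a weak equivalence, and in that case it is acyclic. The simplicial structure assumed there is used only to provide pullback-stable path objects, which we have. For fibrant $U$, \emph{univalence} says that the second projection $\Eq(\Util)\fib U$ is acyclic.

The next lemma follows~\cite[\S2]{elegant} and~\cite[\S5]{alltoposes}.

\begin{lem}\label{lem:univalent}
If $\kappa$ is admissible and $\Util\fib U$ is a $\kappa$-universe, then $U$ is fibrant and the universe is univalent.
\end{lem}
\begin{proof}
Let $i\colon A\cof B$ be a generating acyclic cofibration, let $f\colon A\to U$, and put $X=f^*\Util$. By~\ref{S1}, the map $X\to B$ factors as an acyclic cofibration $X\cof Y$ followed by a fibration, with $Y$ $\kappa$-small. By right properness and 2-out-of-3, $X\to i^*Y$ is a weak equivalence. By Lemma~\ref{lem:eep}, $X$ is the restriction of a $\kappa$-small fibration over $B$. So~\ref{R} extends $f$ to $B$.

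Next consider a lifting problem for $\Eq(\Util)\fib U$ against any $i\colon A\cof B$. It consists of maps $g_1\colon A\to U$ and $g_2\colon B\to U$, a weak equivalence $w\colon g_1^*\Util\to i^*g_2^*\Util$, and a section of $\isequiv(w)$. Lemma~\ref{lem:eep} extends $w$ to a weak equivalence $v$ over $B$. Then~\ref{R} extends $g_1$ so as to classify the domain of $v$. The section extends because $\isequiv(v)\fib B$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universes}]
Lemmas~\ref{lem:glue}, \ref{lem:soa} and~\ref{lem:univalent} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and the last sentence.

For (iii)$\Rightarrow$(ii), let $X\to\Gamma$ be as in~\ref{G}, and choose an admissible $\kappa$ for which it is $\kappa$-small. In the case of a pushout, classify $X_{\Gamma_2}$, restrict the classifying square to $\Gamma_0$, extend it to $\Gamma_1$ by~\ref{R}, and glue. In the case of a chain, extend successively. Either way, $X\to\Gamma$ is a pullback of $\Util\fib U$.

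For (ii)$\Rightarrow$(i), compare~\cite[\S6]{alltoposes}. By~\cite[4.4.2.7]{htt}, it suffices to show that $\E_\infty/\Gamma\to\lim_i\E_\infty/\Gamma_i$ is an equivalence when $\Gamma$ is a coproduct or a pushout of the $\Gamma_i$. This functor is fully faithful because colimits are stable under pullback. For coproducts it is essentially surjective, since~\ref{G} and transfinite induction show that a coproduct of fibrations is a fibration.

Represent a pushout as in~\ref{G}. An object of the limit is then given by fibrations $Y_1\fib\Gamma_1$ and $X_2\fib\Gamma_2$, and a weak equivalence from $X_0=(X_2)_{\Gamma_0}$ to $(Y_1)_{\Gamma_0}$. By Lemma~\ref{lem:eep} it is equivalent to an object $(X_1,X_2)$ whose comparison map is an isomorphism. By strict descent and~\ref{G}, the map $X_1\amalg_{X_0}X_2\to\Gamma$ is a fibration restricting to this object.
\end{proof}

For example, the theorem applies without further work to presheaves on any local test category, to Joyal's model structure on simplicial sheaves, and to simplicial $G$-sets with the fixed-point model structure for a discrete group $G$.

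\section{Fiberwise fibrancy}\label{sec:filling}

In this section and the next, $\E_\infty$ need not be an \io-topos. Our aim is an algebraic structure that commutes with pullback and detects the fibrations among the sharp maps.

\begin{lem}\label{lem:solution}
For any map $A\to B$, there is a set of monic stable equivalences $C_s\cof D_s$ over $B$ with the following property. Every commutative square in $\E/B$ from $A\to B$ to a monic stable equivalence over $B$ factors through some $C_s\cof D_s$.
\end{lem}
\begin{proof}
The weak equivalences form an accessible, accessibly embedded full subcategory of the arrow category~\cite[A.2.6.6]{htt}, and so do the monomorphisms. Choose a regular $\mu$ such that $\E$ is locally $\mu$-presentable and weak equivalences are closed under $\mu$-filtered colimits. Every $\Delta\to B$ is a $\mu$-filtered colimit of maps with $\mu$-presentable domain. So stability of an equivalence over $B$ can be tested on a set of maps $\Delta\to B$.

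Pullback functors are accessible. Accessible, accessibly embedded subcategories are closed under preimages by accessible functors and under small intersections~\cite[2.50 and 2.37]{ar}. Hence the monic stable equivalences form such a subcategory of the arrow category of $\E/B$. Its inclusion, like any accessible functor, satisfies the solution set condition~\cite[2.45]{ar}.
\end{proof}

Apply the lemma to each generating acyclic cofibration $A\cof B$, and take the coproduct of all the resulting diagrams $C_s\cof D_s\to B$. We obtain a single monic stable equivalence
\[ C\cof D\quad\text{over an object } Z. \]
Enlarge $\lambda$ to bound $|C|$, $|D|$ and $|Z|$.

Let $X\to I$ be a map over $\Gamma$. Define $\Sq(X)$ by letting a map $T\to\Sq(X)$ consist of maps $T\to\Gamma$ and $T\to Z$, together with a commutative square over $\Gamma$ from $C_T\cof D_T$ to $X\to I$. This object exists, being a pullback of local exponentials over $Z\times\Gamma$. Put
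\[ K_0X=\Sq(X)\times_ZC,\qquad L_0X=\Sq(X)\times_ZD. \]
Evaluation gives a commutative square from $K_0X\cof L_0X$ to $X\to I$, whose top map we call $\partial_0\colon K_0X\to X$. The inclusion $K_0X\cof L_0X$ is a stable equivalence over $\Sq(X)$, and hence over $\Gamma$. All of this is functorial in $X\in\E/I$ and commutes with pullback along maps into $\Gamma$.

\begin{defn}
A \textbf{filling structure} on $X\to I$, relative to $\Gamma$, is a map $L_0X\to X$ over $I$ that extends $\partial_0$.
\end{defn}

Such structures play the role of homogeneous composition in~\cite{chm}. They are instances of the lifting against families of maps studied by Swan~\cite{swan}.

\begin{thm}\label{thm:filling}
If $X$ and $I$ are sharp over $\Gamma$, then a map $X\to I$ over $\Gamma$ is a fibration if and only if it admits a filling structure.
\end{thm}
\begin{proof}
A fibration admits one because $K_0X\cof L_0X$ is an acyclic cofibration.

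Conversely, suppose given a filling structure, and a square from a generating acyclic cofibration $A\cof B$ to $X\to I$. Factor $X\to I$ as an acyclic cofibration $X\cof X'$ followed by a fibration, and choose a lift $B\to X'$. By Lemma~\ref{lem:sharp}, $X'$ is sharp over $\Gamma$ and $X\cof X'$ is a stable equivalence over $\Gamma$.

Pull back along $B\to I\to\Gamma$. This gives a square in $\E/B$ from $A\cof B$ to the monic stable equivalence $X_B\cof X'_B$. It factors through one of the maps $C_s\cof D_s$ chosen above. Composing with $X_B\to X$ and $X'_B\to X'\to I$, we get a square over $\Gamma$ from $C_s\cof D_s$ to $X\to I$. This square is classified by a map $B\to\Sq(X)$, lying over the inclusion $B\to Z$ of the summand $s$. The filling structure therefore provides a diagonal $D_s\to X$. The composite $B\to D_s\to X$ solves the original lifting problem.
\end{proof}

\section{Higher inductive types}\label{sec:hits}

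To treat several types defined simultaneously, fix a small category $\cS$ of \emph{sorts}. Let $\M=\E^{\cS^{\mathrm{op}}}$, with the injective model structure~\cite[A.2.8.2]{htt}. Its fibrations are in particular objectwise fibrations, so it is again a right proper Cisinski model category. Objectwise sharp maps are sharp in $\M$. We apply \S\S\ref{sec:cisinski} and~\ref{sec:filling} to $\M$, enlarging $\lambda$ accordingly, and we identify objects of $\E$ with constant diagrams.

Fix an object $\Gamma\in\E$ of \emph{parameters} and a fibration $I\fib\Gamma$ in $\M$ of \emph{indices}. For an ordinary higher inductive type, $\cS$ is trivial and $I=\Gamma$. The categories $\A_0(\Delta)=\M/I_\Delta$, for $\Delta\in\E/\Gamma$, form an indexed category under pullback. Below, \emph{indexed} always means compatible with these pullbacks, up to coherent isomorphism in the case of functors.

\begin{defn}\label{def:constructor}
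Let $\A$ be an indexed category with a faithful indexed functor to $\A_0$, which we omit from the notation. An \emph{inclusion} in $\A$ is a morphism whose underlying map is monic. A \textbf{constructor} on $\A$ consists of indexed functors $K,L\colon\A\to\A_0$, an indexed natural monomorphism $KX\cof LX$, and an indexed natural \emph{boundary} $\partial\colon KX\to X$. We require the following over each $\Delta$.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item\label{C1} For an inclusion $X\to Y$, the map $LX\to LY$ is monic and $KX=KY\cap LX$.
\item\label{C2} There is a regular cardinal $\mu$ with the following property. If the underlying object of $X$ is the union of a chain of inclusions $X_\beta\to X$, whose length has cofinality at least $\mu$, then $LX=\bigcup_\beta LX_\beta$.
\item\label{C3} If $X\to I_\Delta$ is a fibration, then $KX$ and $LX$ are sharp over $\Delta$.
\end{enumerate}
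An \emph{algebra} for the constructor is an object $X$ of $\A$ with an \emph{operation} $LX\to X$, over $I_\Delta$, that extends $\partial$. Morphisms of algebras are morphisms of $\A$ preserving the operation.

A \textbf{signature} $\T$ over $\Gamma$ is a well-ordered family of constructors $(K_k,L_k,\partial_k)$, for $1\le k<\nu$, each defined on the algebras for all its predecessors. It is \textbf{$\kappa$-small} if $\nu<\kappa$, the map $I\fib\Gamma$ is $\kappa$-small, and the following holds over each $\kappa$-small $\Delta$: one cardinal $\mu<\kappa$ serves in~\ref{C2} for all the constructors, and each $L_kX$ is $\kappa$-small whenever $X$ is.
\end{defn}

Constructors arise in practice from an arity and a shape. A \emph{shape} is a monomorphism $\KK\cof\LL$ between objects of $\M$ that are sharp over $1$. An \emph{arity} is an indexed functor $A\colon\A(\Delta)\to\E/\Delta$ that takes inclusions to monomorphisms, preserves unions as in~\ref{C2}, and makes $AX\to\Delta$ a fibration whenever $X\to I_\Delta$ is one. Given compatible indexed natural maps $AX\times\LL\to I_\Delta$ and $AX\times\KK\to X$, the functors
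\[ KX=AX\times\KK,\qquad LX=AX\times\LL \]
form a constructor. Here~\ref{C3} follows from Lemma~\ref{lem:sharp}(i).

The usual strictly positive expressions are arities. These are built from fixed fibrations and the sorts of $X$, by substitution along natural maps, dependent sums, path objects, and dependent products along fixed fibrations. Indeed, these operations preserve fibrations and are composed of finite limits and functors $\Pi_f$, to which~\ref{S3} applies. For the same reason, if $\kappa$ is inaccessible, then fewer than $\kappa$ constructors of this kind form a $\kappa$-small signature, provided that the indices, fixed fibrations and shapes are $\kappa$-small.

\begin{eg}\label{eg:ls}
Let $\cS$ be trivial and $I=\Gamma$. Fibrations $B\fib P\fib\Gamma$ give the polynomial arity $AX=\sum_{a:P}X^{B(a)}$. The shape $\emptyset\cof1$ gives point constructors, the shape $1+1\cof\II$ gives path constructors, and the boundary inclusion of $\II^n$ gives $n$-dimensional ones. Thus the pushout of $B_1\leftarrow B_0\to B_2$ has point constructors of arities $B_1$ and $B_2$, and a path constructor of arity $B_0$. The propositional truncation of $B$ has a point constructor of arity $B$, and a path constructor of arity $X\times_\Gamma X$.

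Suppose that $\E$ is simplicial and pullback preserves tensors, as in~\cite{ls}. Then each inclusion of simplicial sets $K\subseteq L$ gives a shape $K\otimes1\cof L\otimes1$. A \emph{cell monad}~\cite[\S\S11--12]{ls} is built by attaching monad cells. Attaching a cell equips the algebras with an extension, from $K\otimes AX$ to $L\otimes AX$, of a map to $X$ given naturally by the previous structure, where $A$ is polynomial. So the algebras for a cell monad are the algebras for a signature. Allowing general $I$ gives the corresponding indexed families.
\end{eg}

\begin{eg}\label{eg:reals}
If $\cS$ is a finite direct category, the model structure on $\M$ is the Reedy one. Thus $X\to I$ is a fibration just when each $X_s\to I_s\times_{M_sI}M_sX$ is, where $M_s$ denotes the matching object. Each sort is then a type family over the earlier ones, as in an inductive-inductive definition.

For the Cauchy reals of~\cite[\S11.3]{hottbook}, let $\cS=(0\rightrightarrows1)$, so that $\M$ consists of graphs in $\E$. Let $\Gamma=I_0=1$ and $I_1=\mathbb Q_+$. A fibration over $I$ is a fibrant object $X_0$ with a closeness relation $X_1\fib\mathbb Q_+\times X_0\times X_0$. The constructors $\mathsf{rat}$ and $\mathsf{lim}$ adjoin a vertex, and the arity of the second is
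\[ \textstyle\sum_{x:\mathbb Q_+\to X_0}\prod_{\delta,\epsilon:\mathbb Q_+}X_1(\delta+\epsilon,x_\delta,x_\epsilon). \]
The constructor $\mathsf{eq}$ adjoins an interval of vertices between two given vertices. The four constructors of closeness each adjoin an edge between two vertices, which are specified using $\mathsf{rat}$ and $\mathsf{lim}$. The last constructor, which makes closeness a proposition, adjoins an interval of edges between two parallel edges.
\end{eg}

The data $(K_0,L_0,\partial_0)$ of \S\ref{sec:filling} are indexed and satisfy~\ref{C1}. By~\ref{S3} they satisfy~\ref{C2} with $\mu=\lambda^+$, and over a $\kappa$-small base with $\kappa$-small indices $L_0$ preserves $\kappa$-small objects. They need not satisfy~\ref{C3}. We nevertheless prefix them to a signature $\T$ as constructor number $0$, and call the result $\T^+$. So a $\T^+$-algebra is a $\T$-algebra with a filling structure. Combining constructors with an algebraic form of fibrancy in this way is the idea of~\cite{ls} and~\cite{chm}.

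\begin{thm}\label{thm:hit}
For every signature $\T$ over $\Gamma$, there is an initial $\T^+$-algebra $H$ over $\Gamma$. It has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $H\to I$ is a fibration.
\item For every $\Delta\to\Gamma$, the pullback $H_\Delta$ is the initial $\T^+$-algebra over $\Delta$.
\item Every morphism of $\T$-algebras $Y\to H_\Delta$ that is a fibration has a section that is a morphism of $\T$-algebras.
\item If $\kappa$ is admissible and $\T$ is $\kappa$-small, then $H\to\Gamma$ is $\kappa$-small.
\end{enumerate}
\end{thm}

\begin{proof}
For $k\le\nu$, let $\A_k$ be the category of algebras for the constructors of $\T^+$ numbered below $k$. We use a variant of the transfinite construction of free algebras~\cite{kelly}. At each stage we freely extend the \emph{first} operation that is not yet everywhere defined. This ensures that the other constructors are applied only to objects that already have a filling structure.

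\emph{The construction.}
We build a continuous chain $(X_\alpha)$ in $\M/I$, with $X_0=\emptyset$. Along with it we define an ordinal $r(\alpha)\le\nu$ and a structure of $\A_{r(\alpha)}$-object on $X_\alpha$. If $r(\alpha)=\nu$, we stop. Otherwise, we also define maps
\[ c_{k,\alpha}\colon L_kX_\alpha\to X_{\alpha+1}\qquad(k\le r(\alpha)) \]
extending $\partial_k$. For $k<r(\alpha)$, the map $c_{k,\alpha}$ will be the $k$th operation of $X_\alpha$ followed by the inclusion. Whenever $\beta<\alpha$ and $k\le r(\beta),r(\alpha)$, the inclusion $X_\beta\to X_\alpha$ will be a morphism of $\A_k$, and $c_{k,\alpha}$ will extend $c_{k,\beta}$.

Given $X_\alpha$, we define its operations by recursion on $k$. Suppose that it has been made an object of $\A_k$, with $k<\nu$, so that $X_\beta\to X_\alpha$ is a morphism of $\A_k$ for every $\beta$ in the set $S=\{\beta<\alpha\mid r(\beta)\ge k\}$. Put
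\[ N_{k,\alpha}=K_kX_\alpha\cup\bigcup_{\beta\in S}L_kX_\beta\subseteq L_kX_\alpha. \]
By~\ref{C1}, this subobject is the pushout of
\begin{equation}\label{eq:N}
K_kX_\alpha\longleftarrow\bigcup_{\beta\in S}K_kX_\beta\cof\bigcup_{\beta\in S}L_kX_\beta.
\end{equation}
Hence $\partial_k$ and the $c_{k,\beta}$ define a map $m_{k,\alpha}\colon N_{k,\alpha}\to X_\alpha$.

If $N_{k,\alpha}=L_kX_\alpha$, we take $m_{k,\alpha}$ as the $k$th operation of $X_\alpha$ and continue. The inclusions $X_\beta\to X_\alpha$ with $r(\beta)>k$ preserve this operation. Otherwise we set $r(\alpha)=k$ and form the pushout along $m_{k,\alpha}$,
\begin{equation}\label{eq:step}
X_{\alpha+1}=X_\alpha\amalg_{N_{k,\alpha}}L_kX_\alpha,
\end{equation}
with $c_{k,\alpha}$ the second coprojection. If the second case never occurs, we set $r(\alpha)=\nu$ and $H=X_\alpha$.

\emph{Termination.}
Let $\mu$ be a regular cardinal serving in~\ref{C2} for all the constructors of $\T^+$, and let $\theta$ be any regular cardinal above $\mu$ and $\nu$. We claim that the construction stops before $\theta$. Suppose not, and let $S_k=\{\alpha<\theta\mid r(\alpha)\ge k\}$. We show by induction on $k\le\nu$ that there is a closed unbounded set $F_k\subseteq\theta$ whose members of cofinality $\mu$ all lie in $S_k$. This makes $S_k$ unbounded, and for $k=\nu$ that is a contradiction.

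Take $F_0=\theta$, and take intersections at limits. Given $F_k$, let $F_{k+1}$ consist of those members of $F_k$ that are limit points of $S_k$. Suppose that $\alpha\in F_{k+1}$ has cofinality $\mu$. Then $r(\alpha)\ge k$, and $X_\alpha$ is the union of the $X_\beta$ with $\beta\in S_k\cap\alpha$. By~\ref{C2}, $N_{k,\alpha}=L_kX_\alpha$. So $r(\alpha)>k$, as required.

\emph{Initiality.}
Let $Y$ be a $\T^+$-algebra, with operations $y_k$. Call a map $f\colon X_\alpha\to Y$ over $I$ \emph{good} if
\[ f\circ c_{k,\beta}=y_k\circ L_k(f|_{X_\beta})\qquad\text{for all $\beta<\alpha$ and $k\le r(\beta)$.} \]
The equations for indices below $k$ make $f|_{X_\beta}$ a morphism of $\A_k$, so the right side is defined.

Suppose that $f$ is good and is a morphism of $\A_k$, where $k\le r(\alpha)$ and $k<\nu$. Then $f\circ m_{k,\alpha}$ agrees with $y_k\circ L_kf$ on $N_{k,\alpha}$, by goodness and the naturality of $\partial_k$. By induction on $k$, it follows that $f$ is a morphism of $\A_{r(\alpha)}$. If $r(\alpha)<\nu$, it also follows that $f$ has a unique good extension to the pushout~\eqref{eq:step}. Taking unions at limits, we find a unique good map $H\to Y$, and it is a morphism of $\T^+$-algebras. Conversely, every such morphism is good, since the operations of $H$ extend all the $c_{k,\beta}$.

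\emph{Proof of~(i).}
We show by induction that each $X_\alpha$ is sharp over $\Gamma$. The initial and limit stages follow from Lemma~\ref{lem:sharp}(iii). Consider~\eqref{eq:step}, with $k=r(\alpha)$.

Suppose that $k=0$. The right-hand map of~\eqref{eq:N} is a monic stable equivalence, by Lemma~\ref{lem:sharp}(iv). Hence so is $K_0X_\alpha\cof N_{0,\alpha}$, and then so is $N_{0,\alpha}\cof L_0X_\alpha$ by 2-out-of-3. Thus $X_\alpha\cof X_{\alpha+1}$ is a stable equivalence, and $X_{\alpha+1}$ is sharp.

Suppose that $k>0$. Then $X_\alpha$, and each $X_\beta$ occurring in~\eqref{eq:N}, is sharp and has a filling structure. By Theorem~\ref{thm:filling}, these objects are fibrations over $I$. By~\ref{C3}, their images under $K_k$ and $L_k$ are sharp. Now Lemma~\ref{lem:sharp}(iii) shows that $N_{k,\alpha}$ is sharp, and then that $X_{\alpha+1}$ is.

So $H$ is sharp. It has a filling structure, and Theorem~\ref{thm:filling} applies once more.

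\emph{Proof of~(ii).}
For $g\colon\Delta\to\Gamma$, the functor $g^*\colon\M/I\to\M/I_\Delta$ has a right adjoint $g_*$. We lift this adjunction to each $\A_k$, by induction on $k$. Limit stages are immediate. Suppose that it lifts to $\A_k$, with counit $\varepsilon$, and let $Y\in\A_{k+1}(\Delta)$. Give $g_*Y$ the operation that is transpose to
\[ g^*L_kg_*Y\cong L_kg^*g_*Y\xrightarrow{L_k\varepsilon}L_kY\longrightarrow Y. \]
This extends $\partial_k$, because $\partial_k$ is natural and indexed. Transposing shows that a morphism $X\to g_*Y$ of $\A_k$ preserves the $k$th operation exactly when the corresponding morphism $g^*X\to Y$ does. Thus $g^*$ is a left adjoint on $\T^+$-algebras, and so preserves the initial object.

\emph{Proof of~(iii).}
Let $q\colon Y\fib H_\Delta$ be given. Lift the composite $L_0Y\to L_0H_\Delta\to H_\Delta$ through $q$, extending $\partial_0$ along the acyclic cofibration $K_0Y\cof L_0Y$. This gives a filling structure on $Y$ that $q$ preserves. By~(ii) there is a morphism of $\T^+$-algebras $s\colon H_\Delta\to Y$, and $qs$ is the identity by uniqueness.

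\emph{Proof of~(iv).}
Let $\Delta\to\Gamma$ have $\kappa$-small domain, and carry out the construction over $\Delta$. We may take $\mu<\kappa$ and $\theta=\kappa$. By~\ref{S1}, each $X_\alpha$ with $\alpha<\kappa$ is $\kappa$-small, and hence so is the initial algebra. By~(ii), this algebra is $H_\Delta$. The claim follows from~\ref{S2}.
\end{proof}

Note that the bound $\mu$ in~(iv) may depend on $\Delta$. This matters for $\mathsf W$-types, for example, whose arities are not bounded below $\kappa$ over the whole object of parameters. Stability under pullback is what lets us estimate the size of $H$ locally.

\section{Modeling type theory}\label{sec:model}

Now suppose that $\E_\infty$ is an \io-topos. We enlarge $\lambda$ so that \S\ref{sec:hits} applies to all finite direct categories of sorts. We also require it to bound the domain and codomain of a fibration $t$ between fibrant objects that represents the subobject classifier of $\E_\infty$~\cite[6.1.6.3]{htt}. Let $\kappa_0<\kappa_1<\cdots$ be inaccessibles above $\lambda$. By Lemma~\ref{lem:soa}, there are $\kappa_n$-universes $\Util_n\fib U_n$ with $|U_n|\le2^{\kappa_n}$, each the restriction of the next along a monomorphism
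\[ U_0\cof U_1\cof U_2\cof\cdots. \]

As in~\cite{kl} and~\cite[\S5]{elegant}, we let the universes provide coherence. A \emph{type} in context $\Gamma\in\E$ is an element of $\bigcup_n\E(\Gamma,U_n)$, and its \emph{terms} are its lifts to $\Util_n$. Substitution is composition, and contexts are extended by chosen pullbacks. Each $U_n$ is fibrant and $\kappa_{n+1}$-small, so we can choose a classifying map $1\to U_{n+1}$ for it. Its terms in context $\Gamma$ are the maps $\Gamma\to U_n$, so the hierarchy is strictly cumulative.

Every type former is interpreted using two observations.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{codes} Let $P_0\cof P_1\cof\cdots$ be a chain with $\kappa_n$-small fibrations $X_n\fib P_n$, each the restriction of the next. By~\ref{R}, we can choose classifying squares for them in $\Util_n\fib U_n$, each extending the previous one.
\item\label{lifts} Let $Q_0\cof Q_1\cof\cdots$ be a chain. Suppose given over each $Q_n$ a square from a monic stable equivalence to a fibration, each the restriction of the next. By Lemma~\ref{lem:extend}, we can choose diagonal fillers for them, each extending the previous one.
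\end{enumerate}
In~\ref{codes}, $P_n$ will represent the premises of a formation rule with all types in $U_n$. In~\ref{lifts}, $Q_n$ will do the same for an elimination rule. Each instance of the rule is then interpreted by pullback from any sufficiently large $n$. The result does not depend on $n$ and is strictly stable under substitution.

For $\Sigma$-types and $\Pi$-types, $P_n$ is the object of pairs consisting of a type in $U_n$ and a family in $U_n$ over it. The composite and the dependent product of the two generic fibrations are $\kappa_n$-small fibrations, by~\ref{S2} and~\ref{S3}. So~\ref{codes} applies, and the remaining rules follow from universal properties. The unit type is classified in $U_0$. For identity types, apply~\ref{codes} to $P_{U_n}\Util_n\fib\Util_n\times_{U_n}\Util_n$, and obtain the eliminator by applying~\ref{lifts} to the inclusion of constant paths. Each $U_n$ is univalent by Lemma~\ref{lem:univalent}.

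A type that is a proposition represents a monomorphism in $\E_\infty$. It is therefore equivalent to a pullback of $t$, which is classified in $U_0$. Applied to the generic proposition in $U_n$, this gives propositional resizing, as was shown for type-theoretic model toposes in~\cite{alltoposes}.

For higher inductive types, consider a finite list of parameters. Each is a type family or a term, in a context built from the earlier parameters. Let $P_n$ represent the instances of this list whose type parameters lie in $U_n$. These objects form a chain. A \textbf{small signature with parameters} consists of a finite direct category of sorts and a $\kappa_n$-small signature $\T_n$ over each $P_n$, each the restriction of the next. (If the definition mentions a universe $U_m$, we start the chain at $n=m+1$.) Examples~\ref{eg:ls} and~\ref{eg:reals} give such signatures whenever the shapes are $\kappa_0$-small, and the indices and fixed fibrations lie in $U_n$ when the parameters do.

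Let $H_n$ be the initial $\T_n^+$-algebra. By Theorem~\ref{thm:hit}(ii), $H_n$ is the restriction of $H_{n+1}$, up to a unique isomorphism of algebras. For each sort $s$, parts~(i) and~(iv) show that
\[ (H_n)_s\longrightarrow I_s\times_{M_sI}M_sH_n \]
is a $\kappa_n$-small fibration, where $I$ denotes the indices of $\T_n$. Apply~\ref{codes} to the sorts in order. This gives the formation rules, with values in $U_n$ whenever the parameters lie in $U_n$. The operations of the $H_n$ give the introduction rules.

The premises of the elimination rule consist of an instance $\Delta\to P_n$ of the parameters, a fibration $Y\fib (H_n)_\Delta$ given by one type family for each sort, and a $\T_n$-algebra structure on $Y$ making this fibration a morphism. In particular, the datum required over a path constructor is a path in $Y$ lying over it, as in~\cite{ls}.

The premises with all types in $U_n$ are represented by an object $Q_n$. To see this, note that for $V,W\in\M/\Delta$, the functor sending $\Delta'\in\E/\Delta$ to the set of maps $V_{\Delta'}\to W_{\Delta'}$ over $\Delta'$ takes colimits to limits, and so is representable. Since the constructors are indexed, we can therefore adjoin the type families and operations one at a time, imposing equations by equalizers and taking limits at limit ordinals. The $Q_n$ form a chain.

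By~\ref{lifts}, applied in $\M$, we can choose compatible filling structures on the generic algebras $Y$ over the $Q_n$, each preserved by the projection to $(H_n)_{Q_n}$. The eliminator is the unique morphism of $\T_n^+$-algebras $(H_n)_{Q_n}\to Y$, which is a section of the projection. By uniqueness, these sections are compatible as $n$ varies. They preserve every operation strictly, which gives the computation rules. We have proved:

\begin{thm}\label{thm:main}
Let $\E$ be any right proper Cisinski model category presenting an \io-topos. There is a cardinal $\lambda$ such that, for any inaccessibles $\lambda<\kappa_0<\kappa_1<\cdots$, the category $\E$ carries a model of intensional type theory with:
\begin{enumerate}[label=(\roman*)]
\item a unit type, $\Sigma$-types, $\Pi$-types and identity types;
\item a strictly cumulative hierarchy of univalent universes $U_0:U_1:\cdots$, closed under these type formers and satisfying propositional resizing;
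\item a higher inductive type for every small signature with parameters, strictly stable under substitution, with strict computation rules, and lying in $U_n$ whenever its parameters do.\qed
\end{enumerate}
\end{thm}

With only finitely many inaccessibles, the same construction works with the largest universe playing the role of the collection of all types.

Every Grothendieck \io-topos has a presentation to which the theorem applies. By~\cite{alltoposes}, we may even choose one that is simplicial and in which pullback preserves tensors. Hence every Grothendieck \io-topos models homotopy type theory with strict univalent universes that are closed under the higher inductive types of~\cite{ls} built from small data. These include $\mathsf W$-types, pushouts, truncations and localizations. The same universes contain the corresponding indexed families, and inductive-inductive types such as the Cauchy reals.

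\end{document}
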